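# A short duality proof of the stochastic representation for nonlocal-in-time diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Toniazzi and Zhou proved that a Feynman–Kac formula gives a weak solution of a diffusion equation with a Marchaud-type time derivative and data prescribed on the whole past. We deduce their theorem from one scalar duality identity, which follows from Dynkin's formula. Testing this identity with smooth functions gives the equation. Testing it with the indicator of the time interval gives the spatial regularity. The argument needs no auxiliary equation and no approximating solutions. It also removes the density hypothesis on the process, the Sobolev regularity of the data, and the regularity of the domain.

## 1. Setting and results

### The equation

Let $T>0$, let $I=(-\infty,T]$, and let $\Omega\subset\mathbb R^d$ be a nonempty bounded open set. Consider

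$$
\begin{cases}
Du-\Delta u=f&\text{in }(0,T]\times\Omega,\\
u=0&\text{on }(0,T]\times\partial\Omega,\\
u=\phi&\text{in }(-\infty,0]\times\Omega,
\end{cases}
\tag{1}
$$

where

$$
Dg(t)=\int_0^\infty\big(g(t)-g(t-r)\big)\rho(t,r)\,dr .
$$

We assume hypothesis (H0) of Du, Toniazzi and Zhou [1]. Throughout, we use the numbering of the arXiv version of [1].

**(H0)** The kernel $\rho:\mathbb R\times(0,\infty)\to[0,\infty)$ is continuous, is $C^1$ in $t$, and satisfies

$$
\int_0^\infty(1\wedge r)\,\kappa(r)\,dr<\infty,
\qquad
\kappa(r):=\sup_t\rho(t,r)+\sup_t|\partial_t\rho(t,r)| .
$$

Moreover, for some $\gamma,\epsilon>0$ we have $\rho(t,r)\ge\gamma$ whenever $r<\epsilon$.

The additional condition $\lim_{\delta\to0}\sup_t\int_0^\delta r\rho(t,r)\,dr=0$ listed in [1] follows from these.

### The formula

Let $C_\infty$ be the space of continuous functions on $I$ vanishing at $-\infty$, and let $\mathcal C=\{g:\ g,g'\in C_\infty\}$. As in [1, Definition 2.5(i)], let $Y$ be the $I$-valued càdlàg Feller process whose generator is the closure of $(-D,\mathcal C)$. It is denoted $-X^{t,(\rho)}$ in [1]. Its existence under (H0), which is needed to state the theorem, is [2, Theorem 5.1.1].

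Let $B$ be an independent Brownian motion with generator $\Delta$. Subscripts on $\mathbf E$ indicate the starting points $Y_0=t$ and $B_0=x$. Put

$$
\tau=\inf\{s\ge0:Y_s\le0\},\qquad \zeta=\inf\{s\ge0:B_s\notin\Omega\}.
$$

For $(t,x)\in I\times\Omega$ define

$$
u(t,x)=\mathbf E_{t,x}\Big[\phi(Y_\tau,B_\tau)\mathbf 1_{\{\tau<\zeta\}}
+\int_0^{\tau\wedge\zeta}f(Y_s,B_s)\,ds\Big].
\tag{2}
$$

If $t\le0$, then $\tau=0<\zeta$ and so $u=\phi$. Thus (2) is the extended function called $\tilde u$ in [1].

### Weak solutions

The formal adjoint of $D$ is

$$
D^*v(t)=\int_0^\infty\big(v(t)\rho(t,r)-v(t+r)\rho(t+r,r)\big)\,dr .
$$

Following [1, Definitions 4.5 and 4.8], $u$ is a *weak solution* of (1) if the following three conditions hold.

* **(W1)** $u\in L^2(0,T;H_0^1(\Omega))$, and $u(t)=\phi(t)$ for a.e. $t<0$.
* **(W2)** There is $\widetilde Du\in L^2(0,T;H^{-1}(\Omega))$ such that, as Bochner integrals,
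$$\int_0^T\widetilde Du(t)\,v(t)\,dt=\int_Iu(t)\,D^*v(t)\,dt\qquad\text{for all }v\in C_c^\infty(0,T).$$
* **(W3)** $\widetilde Du=\Delta u+f$. That is, for all $\psi\in L^2(0,T;H_0^1(\Omega))$,
$$\int_0^T\langle\widetilde Du,\psi\rangle\,dt=\int_0^T\!\!\int_\Omega(-\nabla u\cdot\nabla\psi+f\psi)\,dx\,dt .$$

Formula (4.2) of [1] prints $D^*$ with the opposite sign. The sign above is the one used in the proof of the main theorem there, and the one for which $\widetilde D=D$ on smooth functions.

### The known result

**Theorem A** ([1, Theorem 4.10]). *Assume (H0), and let $\phi\in L^\infty((-\infty,0)\times\Omega)$ and $f\in L^\infty((0,T)\times\Omega)$. Assume also:*

1. *Hypothesis (H1): the law of $Y_s$ has a density for all $s>0$ and all starting points in $[0,T]$, and $\mathbf P_t(Y_\tau=0)=0$ for $t\in(0,T]$.*
2. *$\phi\in L^\infty(-\infty,0;H_0^1(\Omega))$ and $f\in L^\infty(0,T;H_0^1(\Omega))$.*
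3. *$\Omega$ satisfies the exterior cone condition at every boundary point.*

*Then (2) is a weak solution of (1).*

Earlier, Chen [3] and Hernández-Hernández, Kolokoltsov and Toniazzi [4] treated Caputo-type problems, which correspond to a constant history. Toniazzi [5] treated time-dependent histories for the fractional kernel. Herman, Johnston and Toniazzi [6] later adapted the method of [1, 5] to a space–time coupled equation with bounded data. See [7] for a recent account of related harmonic problems.

The only proof of Theorem A that I know is the original one. It proceeds as follows.

* It constructs three space–time Feller semigroups and identifies their cores.
* It rewrites (1) as a Caputo-type problem and solves that problem in two auxiliary senses.
* It computes the exit density and uses it to prove spatial regularity.
* It passes to the limit four times: along a core, in the source, in a smoothing of the history, and in a truncation of the history.

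### What is new

We give a short direct proof of a stronger statement.

**Theorem 1.** *Assume (H0). Let $\Omega$ be any nonempty bounded open set, and let $\phi\in L^\infty((-\infty,0)\times\Omega)$ and $f\in L^\infty((0,T)\times\Omega)$. Then (2) defines $u$ almost everywhere, independently of the representatives of $\phi$ and $f$, and $u$ is a weak solution of (1).*

Thus Theorem A holds with assumptions 1–3 deleted. All four stages listed above are replaced by one identity in the time variable, Lemma 3. No result of [1] is used. Like Theorem A, Theorem 1 makes no uniqueness claim.

## 2. Standard facts

We use three textbook facts. The first two hold for any Feller generator and any core; see [8, Chapter 1, §§2–3, and Chapter 4, §§1 and 3].

**(F1) Dense range.** For $\lambda>0$, the set $(\lambda+D)\mathcal C$ is dense in $C_\infty$. Indeed, if $L$ is the generator, then $\lambda-L$ is onto, and $L$ is by definition the closure of $(-D,\mathcal C)$.

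**(F2) Dynkin's formula.** For $g\in\mathcal C$, the process $g(Y_s)+\int_0^sDg(Y_r)\,dr$ is a martingale. For $\lambda>0$ and any stopping time $\sigma\le\infty$,

$$
g(t)=\mathbf E_t\Big[e^{-\lambda\sigma}g(Y_\sigma)+\int_0^\sigma e^{-\lambda s}(\lambda+D)g(Y_s)\,ds\Big].
$$

Here and below, a term containing the factor $e^{-\lambda\sigma}$ is zero when $\sigma=\infty$.

**(F3) The Dirichlet Laplacian.** There is an orthonormal basis $(e_k)$ of $L^2(\Omega)$ with $e_k\in H_0^1(\Omega)$, $-\Delta e_k=\lambda_ke_k$ and $0<\lambda_1\le\lambda_2\le\cdots$. It is also an orthogonal basis of $H^1_0(\Omega)$, with $\|\nabla e_k\|_{L^2}^2=\lambda_k$.

Killed Brownian motion has the Dirichlet heat semigroup as its transition semigroup [9, §4.4]. Hence, for bounded Borel $\psi$ on $\Omega$ and $s\ge0$,

$$
\int_\Omega\mathbf E_x\big[\psi(B_s)\mathbf 1_{\{s<\zeta\}}\big]e_k(x)\,dx
=e^{-\lambda_ks}\int_\Omega\psi\,e_k\,dx .
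$$

None of this requires regularity of $\partial\Omega$.

## 3. The duality identity

Let $V$ be the space of functions in $C^1[0,T]$, extended by zero to $\mathbb R$. These functions may jump at $0$ and $T$. In particular, $V$ contains both $C_c^\infty(0,T)$ and

$$
\chi:=\mathbf 1_{[0,T]} .
$$

The first lemma is integration by parts. For smooth $v$, compare [1, Lemmas 4.1 and 4.3].

**Lemma 2.** *If $v\in V$, then $D^*v\in L^1(I)$ and*

$$
\int_Ig\,D^*v\,dt=\int_0^Tv\,Dg\,dt\qquad\text{for all }g\in\mathcal C .
$$

*Proof.* Put $q_r(t)=v(t)\rho(t,r)$. The $L^1(\mathbb R)$ norm and the total variation of $q_r$ are both at most $C_v\kappa(r)$. Therefore

$$
\|q_r-q_r(\cdot+r)\|_{L^1}\le\min\{2\|q_r\|_{L^1},\ r\operatorname{Var}q_r\}\le2C_v(1\wedge r)\kappa(r).
$$

By (H0), this is integrable in $r$. So the integral defining $D^*v$ converges absolutely a.e., and $D^*v\in L^1(I)$.

For each $r>0$, a translation gives

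$$
\int_Ig(t)\big(q_r(t)-q_r(t+r)\big)\,dt=\int_0^Tq_r(t)\big(g(t)-g(t-r)\big)\,dt .
$$

Now integrate in $r$. Fubini's theorem applies on the left by the bound above, and on the right because $|g(t)-g(t-r)|\le C_g(1\wedge r)$. ∎

For $\lambda>0$ and bounded Borel $h$ on $I$, define the scalar analogue of (2):

$$
K_\lambda h(t)=\mathbf E_t\Big[e^{-\lambda\tau}h(Y_\tau)+\int_0^\tau e^{-\lambda s}h(Y_s)\,ds\Big].
$$

For each $t$, this is the integral of $h$ against a positive measure of mass at most $1+1/\lambda$. That measure decreases as $\lambda$ increases, and its null sets do not depend on $\lambda$. Also, $K_\lambda h=h$ on $(-\infty,0]$.

**Lemma 3.** *For every $\lambda>0$, every $v\in V$ and every bounded Borel $h$ on $I$,*

$$
\int_IK_\lambda h\,(\lambda v+D^*v)\,dt=\int_0^Th\,v\,dt .
\tag{3}
$$

*Proof.* First we check that $Y$ does not return to $(0,T]$. The function $g_0(t)=\max(t,0)^2$ belongs to $\mathcal C$ and is nondecreasing, so $Dg_0\ge0$. By (F2), $g_0(Y_s)$ is a nonnegative càdlàg supermartingale, so it stays at zero once it reaches zero. Hence, almost surely, $Y_s>0$ exactly when $s<\tau$. It follows that

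$$
K_\lambda h=Hh+R(\mathbf 1_{(0,T]}h),
\tag{4}
$$

where $H$ and $R$ are the bounded kernels

$$
Hh(t)=\mathbf E_t\big[e^{-\lambda\tau}h(Y_\tau)\big],\qquad
Rh(t)=\mathbf E_t\int_0^\infty e^{-\lambda s}h(Y_s)\,ds .
$$

Let $\mu$ be the finite signed measure $(\lambda v+D^*v)\,dt$ on $I$, and write $\mu(h)=\int h\,d\mu$. By (4), it suffices to prove

$$
\text{(a)}\quad\mu(Rh)=\int_0^Th\,v\,dt,
\qquad\qquad
\text{(b)}\quad\mu(Hh)=0
$$

for all bounded Borel $h$. Each side of (a) and (b) is the integral of $h$ against a finite signed Borel measure on $I$. So it is enough to check each identity on a dense subset of $C_\infty$.

*Proof of (a).* By (F1), we may take $h=(\lambda+D)g$ with $g\in\mathcal C$. Then $Rh=g$, by (F2) with $\sigma=\infty$. So (a) reads $\mu(g)=\int_0^Tv\,(\lambda+D)g\,dt$, which is Lemma 2.

*Proof of (b).* We may take $h=g\in\mathcal C$. By (F2) with $\sigma=\tau$,

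$$
Hg=g-R\big(\mathbf 1_{(0,T]}(\lambda+D)g\big).
$$

Both terms on the right have $\mu$-integral $\int_0^Tv\,(\lambda+D)g\,dt$, the first by Lemma 2 and the second by (a). Hence $\mu(Hg)=0$. ∎

## 4. Proof of Theorem 1

Combine the data into one function $F$ on $I\times\Omega$, equal to $\phi$ for $t\le0$ and to $f$ for $t>0$. In Steps 1–3 we fix a bounded Borel representative of $F$. Step 4 shows that this choice is immaterial.

The function $u$ is Borel. It is bounded because $\mathbf E_x\zeta\le(\operatorname{diam}\Omega)^2/(2d)$. We have already seen that $u=\phi$ for $t\le0$. Put

$$
u_k(t)=\int_\Omega u(t,x)e_k(x)\,dx,\qquad F_k(t)=\int_\Omega F(t,x)e_k(x)\,dx .
$$

**Step 1: projection.** Multiply (2) by $e_k(x)$, integrate over $\Omega$, and condition on the path of $Y$. Since $B$ is independent of $Y$, Fubini's theorem and (F3) give, for every $t\in I$,

$$
u_k(t)=\mathbf E_t\Big[e^{-\lambda_k\tau}F_k(Y_\tau)+\int_0^\tau e^{-\lambda_ks}F_k(Y_s)\,ds\Big]=K_{\lambda_k}F_k(t).
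\tag{5}
$$

**Step 2: regularity.** Put

$$
c=1+1/\lambda_1,\qquad M=\sup_{t\in I}\|F(t)\|_{L^2(\Omega)}^2,\qquad w_k=K_{\lambda_k}(F_k^2)\ge0 .
$$

By (5) and the Cauchy–Schwarz inequality, $u_k^2\le c\,w_k$. By monotonicity in $\lambda$ and Parseval's identity,

$$
\sum_kw_k\le K_{\lambda_1}\Big(\sum_kF_k^2\Big)\le cM\qquad\text{on }I .
$$

Now apply (3) with $\lambda=\lambda_k$, $h=F_k^2$ and $v=\chi$:

$$
\lambda_k\int_0^Tw_k\,dt=\int_0^TF_k^2\,dt-\int_Iw_k\,D^*\chi\,dt .
$$

Summing over $k$ gives

$$
\sum_k\lambda_k\int_0^Tu_k^2\,dt\le cM\big(T+c\,\|D^*\chi\|_{L^1(I)}\big)<\infty .
$$

By (F3), the expansion $u=\sum_ku_ke_k$ therefore converges in $L^2(0,T;H_0^1(\Omega))$. This proves (W1). It also shows that $\Delta u+f\in L^2(0,T;H^{-1}(\Omega))$.

**Step 3: the equation.** Let $v\in C_c^\infty(0,T)$. By (5) and (3), with $\lambda=\lambda_k$ and $h=F_k$,

$$
\int_Iu_k\,D^*v\,dt=\int_0^T(-\lambda_ku_k+F_k)\,v\,dt .
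$$

This says that the two elements

$$
\int_Iu(t)\,D^*v(t)\,dt\qquad\text{and}\qquad\int_0^T\big(\Delta u(t)+f(t)\big)v(t)\,dt
$$

of $H^{-1}(\Omega)$ agree on every $e_k$. The first integral exists because $u$ is bounded and $D^*v\in L^1(I)$, and the second exists by Step 2.

The $e_k$ span a dense subspace of $H_0^1(\Omega)$, so the two elements are equal. Thus (W2) holds with $\widetilde Du=\Delta u+f$, which is (W3).

**Step 4: independence of representatives.** For $0<t<T$,

$$
D^*\chi(t)\ge\int_0^{T-t}\big(\rho(t,r)-\rho(t+r,r)\big)\,dr\ge-\beta,
\qquad\beta:=\int_0^Tr\,\kappa(r)\,dr<\infty .
$$

Let $Z\subset I$ be a Borel set of Lebesgue measure zero, and let $\lambda>\beta$. On $(-\infty,0]$ we have $K_\lambda\mathbf 1_Z=\mathbf 1_Z=0$ a.e. So (3), with $h=\mathbf 1_Z$ and $v=\chi$, gives

$$
0=\int_0^TK_\lambda\mathbf 1_Z\,(\lambda+D^*\chi)\,dt\ge(\lambda-\beta)\int_0^TK_\lambda\mathbf 1_Z\,dt .
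$$

Hence $K_\lambda\mathbf 1_Z=0$ a.e. The same then holds for every $\lambda>0$, since the null sets of the measures defining $K_\lambda$ do not depend on $\lambda$.

Now let $N\subset I\times\Omega$ be a Borel null set, and take $F=\mathbf 1_N$. By Fubini's theorem, all the $F_k$ vanish outside one Borel null set $Z\subset I$. So (5) gives $u=0$ a.e.

In other words, for a.e. $(t,x)$, the positive measure against which (2) integrates the data gives no mass to $N$. Any representative of the data agrees with our bounded Borel one outside such a set $N$, and therefore yields the same $u$ almost everywhere. This proves Theorem 1, and with it Theorem A. ∎

## 5. Remarks

**The uniform $H_0^1$ bound.** Under assumption 2 of Theorem A, [1, Lemma 4.7] also shows that $u\in L^\infty(-\infty,T;H_0^1(\Omega))$. This follows at once from Step 2. Set $F(t)=0$ on a null set of times, so that $F(t)$ is bounded in $H_0^1(\Omega)$ over all $t$. Then

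$$
\sum_k\lambda_ku_k^2\le c\,K_{\lambda_1}\Big(\sum_k\lambda_kF_k^2\Big)\le c^2\sup_t\|\nabla F(t)\|_{L^2(\Omega)}^2 .
$$

**Sources of the ideas.** Formula (2), and the reading of (1) as an exit problem, come from [1, 5]. Eigenfunction expansion is a standard tool for time-fractional equations on bounded domains; see [5, 10]. Passing from an identity on a core to an identity of measures is the device behind the infinitesimal criterion for stationary distributions [8, Chapter 4, Proposition 9.2]. Identity (b) is an instance of classical balayage: by (a), the $\lambda$-potential of $\mu$ vanishes on $(-\infty,0]$, so sweeping $\mu$ onto that set gives zero.

The contribution here is to base the whole proof on identity (3). Since (3) is an identity of measures, rough data need no separate treatment. Since it admits the test function $\chi$, it also supplies the energy estimate and the control of null sets.
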